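\documentclass[12pt,a4paper]{article}
\usepackage{microtype,amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\title{Beurling primes with the Riemann hypothesis\\ and a small integer remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Li}{\operatorname{Li}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\maketitle

\begin{abstract}
We construct, unconditionally, a system of Beurling primes which satisfies the Riemann hypothesis and has $ax+O(\sqrt x\exp(-(\log x)^{0.78}))$ integers up to $x$. This is a partial result towards the conjectured existence of such a system with a remainder $O(x^\beta)$, $\beta<\frac12$, which we do not prove.
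\end{abstract}

\section{Introduction and main results}

A Beurling system $\cP$ is an unbounded sequence of real numbers $1<p_1\le p_2\le\cdots$. Let $N(x)$ count the products of these primes up to $x$, with multiplicity, and let $\pi(x)$, $\psi(x)$ and $\zeta_\cP(s)$ have their usual meaning. Hilberdink \cite{Hilberdink} proved that
\begin{gather*}
 \psi(x)=x+O(x^{\alpha+\varepsilon}),\qquad N(x)=ax+O(x^{\beta+\varepsilon}),\qquad (a>0),
\end{gather*}
can hold for every $\varepsilon>0$ only if $\max(\alpha,\beta)\ge\frac12$. Broucke, Debruyne and R\'ev\'esz \cite{BDR} conjectured that this is the only restriction on the optimal exponents, and proved it for $\beta\ge\frac12$. Their examples with $\alpha=\frac12$ and $\beta<\frac12$ assume the classical Riemann hypothesis\footnote{The zero-free half-plane announced in \cite{OpenAI} gives $\alpha\le\frac78$ for the ordinary primes. We make no use of it.}. The problem is thus to find, without any hypothesis, a system with $\alpha\le\frac12$ whose integer remainder is much smaller than $\sqrt x$.

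Zhang \cite{Zhang} obtained $\alpha,\beta\le\frac12$ by the probabilistic method of Diamond, Montgomery and Vorhauer \cite{DMV}. The best published remainder known to us for a system with $\alpha\le\frac12$ is
\begin{gather*}
 N(x)=ax+O\bigl(\sqrt x\exp(c(\log x)^{2/3})\bigr),
\end{gather*}
see \cite[Section 3]{BV}. In the other direction, Broucke and Hilberdink \cite{BH} showed that $\alpha<\frac12$ forces
\begin{gather}\label{omega}
 N(x)-ax=\Omega\bigl(\sqrt x\exp(-(\log x)^{\gamma})\bigr),\qquad(\gamma>\tfrac23).
\end{gather}
Our main result gives a remainder below $\sqrt x$, and also below the threshold in \eqref{omega}. Throughout the paper
\begin{gather*}
 \theta=\frac{\sqrt{17}-1}4=0.7807\ldots,\qquad\text{so that}\qquad \theta\left(\theta+\tfrac12\right)=1 .
\end{gather*}

\begin{thm}\label{th1}
There exist a Beurling system $\cP$ and constants $a,c>0$ such that $\psi(x)=x+O(\sqrt x\log x)$ and
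\begin{gather*}
 N(x)=ax+O\left(\sqrt x\exp\left(-c\,\frac{(\log x)^{\theta}}{(\log\log x)^2}\right)\right).
\end{gather*}
\end{thm}

In particular it follows unconditionally that \eqref{omega} does not extend to $\alpha=\frac12$. The saving is less than a power of $x$, so Theorem \ref{th1} does not settle the case $\alpha=\frac12$, $\beta<\frac12$ of the conjecture.

The same system satisfies the Riemann hypothesis in a strong form. We write $s=\sigma+it$ and $\ell=\log(|t|+3)$.

\begin{thm}\label{th2}
The system in Theorem \ref{th1} may be chosen so that $\pi(x)=\Li(x)+O(\sqrt x)$ and
\begin{gather*}
 \zeta_\cP(s)=\frac s{s-1}\,e^{f(s)},\qquad f(s)\ll\sqrt\ell\log\ell,\qquad(\sigma\ge\tfrac12),
\end{gather*}
where $f$ is continuous for $\sigma\ge\frac12$ and analytic for $\sigma>\frac12$.
\end{thm}

Most of our primes are not chosen independently. Their logarithms lie near arithmetic progressions with differences $1/q$, where $q$ is an ordinary prime. Such sets have small exponential sums because an integer has few large prime divisors. This idea is found in Kaufman \cite{Kaufman} and Ajtai et al.\ \cite{AIKPS}, see also \cite[Section 7]{BDFKK}. We then replace the Euler product by a product of truncated exponentials, a device familiar from work on moments \cite{Harper,RS}, and realise the change by a sparse set of further primes.

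\section{Proofs of main results}

\subsection{Main Lemmas}

The letters $c,C$ denote positive constants which may change from line to line, and $q,q'$ denote ordinary primes. Define $u_q>8$ and $\varepsilon_q$ by
\begin{gather}\label{uq}
 \frac{e^{u_q}}{u_q}-e^{3u_q/4}=\sum_{q'\le q}q',\qquad \varepsilon_q=\exp\bigl(-u_q^{1/\theta}\bigr).
\end{gather}
By Chebyshev's estimates $e^{u_q}\asymp q^2$. Let $\omega_q$ and $\xi_{q,n}$, $n\ge0$, be independent random variables, uniform on $[0,1]$, and put
\begin{gather*}
 u_{q,n}=u_q+\frac{n+\omega_q}q+\varepsilon_q\xi_{q,n}.
\end{gather*}
The numbers $e^{u_{q,n}}$ will be primes of $\cP$. For $\sigma>0$ let
\begin{gather*}
 R_q(s)=\sum_{n\ge0}e^{-su_{q,n}}-\kappa_q(s)\frac{qe^{-su_q}}s,\qquad
 \kappa_q(s)=\frac{1-e^{-s\varepsilon_q}}{s\varepsilon_q}.
\end{gather*}
The functions $R_q$ are independent and have mean zero.

For a large integer $j$ we always write
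\begin{gather*}
 L=j,\qquad T=e^j,\qquad \Lambda=L^{\theta+1/2}\log L .
\end{gather*}
The letter $U$ runs over the $O(\log L)$ powers of two with $8\le U<8L$, and $\cB_U$ is the set of $q$ with $U\le u_q<\min(2U,8L)$.

\begin{lem}\label{sums}
Almost surely $R(s)=\sum_qR_q(s)$ converges locally uniformly for $\sigma\ge\frac12$, and $R(s)\ll\sqrt\ell\log\ell$ there. Moreover, almost surely, for all large $j$, $\sigma\ge\frac12$ and $|t|\le T^2$,
\begin{gather*}
 \sum_{q\in\cB_U}R_q(s)\ll\frac{L^{\theta+1/2}}U,\qquad
 \sum_{q\in\cB_U}|R_q(s)|^2\ll L,\qquad
 \sum_{u_q\ge8L}R_q(s)\ll T^{-1/4}.
\end{gather*}
\end{lem}

We truncate $e^R$ twice, first in each progression and then in each block. Let $e_h(w)=\sum_{k=0}^hw^k/k!$ and $h_U=\lceil 8L/U+\log L\rceil$. For $0<V\le\Lambda$ define
\begin{gather*}
 F_U(z,s)=\prod_{q\in\cB_U}e_{h_U}\bigl(zR_q(s)\bigr),\qquad
 Q_{U,V}(s)=\sum_{0\le k\le V/U}[z^k]F_U(z,s),\\
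 G_{j,V}(s)=\prod_UQ_{U,V}(s),\qquad G_j=G_{j,\Lambda},\qquad Y_j=G_je^{-R}-1,
\end{gather*}
where $[z^k]$ denotes the coefficient of $z^k$.

\begin{lem}\label{trunc}
For large $j$ we have $|G_{j,V}(s)|\le\exp(L^2)$ when $\sigma\ge\frac14$, and
\begin{gather}\label{freq}
 G_j(s)-G_{j,V}(s)\ll_je^{-V\sigma},\qquad Y_j(s)\ll_je^{-8j\sigma},\qquad(\sigma\ge2).
\end{gather}
Almost surely, for all large $j$,
\begin{gather}\label{Yj}
 |Y_j(s)|\le j^{-2}\exp\bigl((|s|/T)^{1/3}\bigr),\qquad(\sigma\ge\tfrac12).
\end{gather}
\end{lem}

Let $\eta$ be the probability density on $(0,1)$ proportional to $\exp(-1/(v(1-v)))$, and let $\Phi$ be its Laplace transform. Since $|\eta^{(k)}|\le C^{k+1}k!^2$, partial integration gives $\Phi(s)\ll\exp(-c|s|^{1/2})$ for $\sigma\ge-1$. Hence
\begin{gather}\label{phi}
 \phi_j(s):=\Phi(se^{-j})-\Phi(se^{1-j})\ll\frac{|s|}T\exp\bigl(-c(|s|/T)^{1/2}\bigr),\qquad(\sigma\ge0).
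\end{gather}
The saving in Theorem \ref{th1} comes from the next lemma. We put $\rho(u)=u^\theta/(\log u)^2$.

\begin{lem}\label{cancel}
Almost surely, for all large $j$ and all $u\ge j/4$,
\begin{gather*}
 \left|\int_{(1/2)}\phi_j(s)G_j(s)e^{(s-1/2)u}\frac{ds}s\right|\le e^{-c\rho(u)}.
\end{gather*}
\end{lem}

These three lemmas are proved in Section \ref{proofs}. For the remaining primes we use a theorem of Broucke and Vindas \cite[Theorem 1.2]{BV}.

\begin{lem}\label{discrete}
Let $F$ be non-decreasing, right-continuous and unbounded, with $F(1)=0$ and $F(y)\ll y/\log y$. Then there is a Beurling system $(y_i)$ whose counting function differs from $F$ by at most $2$, and such that for all $y\ge1$ and all real $t$
\begin{gather*}
 \sum_{y_i\le y}y_i^{-it}-\int_1^yv^{-it}\,dF(v)\ll\sqrt y+\sqrt{\frac{y\log(|t|+1)}{\log(y+1)}}.
\end{gather*}
\end{lem}

\subsection{Proof of Theorem \ref{th2}.}

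Fix an outcome for which Lemmas \ref{sums}, \ref{trunc} and \ref{cancel} hold, and let $j_0$ be large. Put $\phi_j^*=\phi_j$ for $j>j_0$ and $\phi^*_{j_0}(s)=\Phi(se^{-j_0})$, so that $\sum_{j\ge j_0}\phi^*_j=1$. By \eqref{Yj} and \eqref{phi} we have $\sum_{j\ge j_0}|\phi_j^*Y_j|\ll j_0^{-2}$ for $\sigma\ge\frac12$, and we may assume that this sum is at most $\frac12$. Define
\begin{gather}\label{G}
 Z=\log\Bigl(1+\sum_{j\ge j_0}\phi_j^*Y_j\Bigr),\qquad G=e^{R+Z}=\sum_{j\ge j_0}\phi^*_jG_j .
\end{gather}
Then $Z$ is bounded and continuous for $\sigma\ge\frac12$, and analytic for $\sigma>\frac12$.

We claim that $Z$ is the Laplace transform of a real function $z$ which vanishes for $u<8j_0$ and satisfies
\begin{gather}\label{z}
 |z(u)|\le Ce^{5u/8},\qquad\int_0^uz(v)\,dv\ll e^{u/2},
\end{gather}
with $C$ independent of $j_0$. Let $Z_J$ be defined as $Z$, but with the sum restricted to $j\le J$. It decays rapidly as $|s|\to\infty$, and is therefore the Laplace transform of the real function
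\begin{gather*}
 z_J(u)=\frac1{2\pi i}\int_{(1/2)}Z_J(s)e^{su}\,ds.
\end{gather*}
By \eqref{Yj} and \eqref{phi} we have $|z_J(u)|\le Ce^{u/2+J}$ and, uniformly in $J$,
\begin{gather*}
 \int_0^uz_J(v)\,dv=\frac1{2\pi i}\int_{(1/2)}Z_J(s)e^{su}\frac{ds}s\ll e^{u/2}.
\end{gather*}
Since $|Z_J-Z_{J-1}|\le2|\phi_J^*Y_J|$, we may use \eqref{freq} and move the contour to the right to see that $z_J(u)=z_{J-1}(u)$ for $u<8J$. Thus $z_J(u)$ is independent of $J$ for $J\ge\lfloor u/8\rfloor$. We call this value $z(u)$. Then \eqref{z} holds, and $|z_J(u)|\le Ce^{5u/8}$ for all $J$ and $u$. The claim follows by dominated convergence.

As in \cite{BV}, we compare the primes with the density $m$ given by
\begin{gather*}
 m(u)=\sum_{k\ge1}\frac{u^{k-1}}{k!\,\zeta(k+1)},\qquad M(s)=\int_0^\infty m(u)e^{-su}du .
\end{gather*}
Termwise integration gives $\sum_{k\ge1}M(ks)/k=\log(s/(s-1))$ for $\sigma>1$. From $1-3\cdot2^{-k-1}\le1/\zeta(k+1)\le1$ we get $e^u/u-e^{u/2}\le m(u)\le e^u/u$ for $u\ge8$.

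The expected counting measure of the points $u_{q,n}$ has a density $b$, which vanishes for $u\le8$ and satisfies
\begin{gather*}
 \sum_{u_q+\varepsilon_q\le u}q\le b(u)\le\sum_{u_q\le u}q .
\end{gather*}
For large $u$ the first sum includes all $q$ with $u_q\le u-e^{-u/2}$. By \eqref{uq} and Bertrand's postulate it follows that $b\le m$ everywhere and that $m(u)-b(u)=e^{3u/4}+O(e^{u/2})$. Thus, if $j_0$ is large enough, \eqref{z} gives
\begin{gather*}
 0\le m_1(u):=m(u)-b(u)+z(u)\ll e^{3u/4},
\end{gather*}
and $m_1$ is not integrable. We apply Lemma \ref{discrete} with $F(y)=\int_0^{\frac54\log y}m_1(u)\,du$, and let $\cP$ consist of the numbers $e^{u_{q,n}}$ and $y_i^{5/4}$.

Each progression contributes its expected number of primes up to $x$ with an error $O(1)$, and $O(\sqrt x)$ progressions contribute. Together with \eqref{z} this gives
\begin{gather*}
 \pi(x)=\int_0^{\log x}m(u)\,du+O(\sqrt x)=\Li(x)+O(\sqrt x).
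\end{gather*}
By Lemma \ref{discrete} and partial integration, the function
\begin{gather*}
 H_0(s)=\sum_iy_i^{-5s/4}-\int_0^\infty m_1(u)e^{-su}du
\end{gather*}
continues analytically to $\sigma>0$ and is $O(\sqrt\ell)$ for $\sigma\ge\frac9{20}$. The sum $P(s)=\sum_{p\in\cP}p^{-s}$ equals $M+R+Z+H_0$. Hence
\begin{gather}\label{factor}
 \zeta_\cP(s)=\frac s{s-1}\,G(s)e^{H(s)},\\ \intertext{where}
 H(s)=H_0(s)+\frac12(R+Z+H_0)(2s)+\sum_{k\ge3}\frac{P(ks)-M(ks)}k .\notag
\end{gather}
The function $H$ is analytic for $\sigma>\frac13$, and by Lemma \ref{sums}
\begin{gather}\label{H}
 H(s)\ll\sqrt\ell\log\ell,\qquad(\sigma\ge\tfrac9{20}).
\end{gather}
Thus $\cP$ has the properties in Theorem \ref{th2}, with $f=R+Z+H$. We show next that it also satisfies Theorem \ref{th1}. \qed

\subsection{Proof of Theorem \ref{th1}.}

The estimate for $\psi$ follows from that for $\pi$ by partial summation. Let $u=\log x$ be large and put
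\begin{gather*}
 \tilde N(y)=\int_0^1N(e^{y-v/x})\eta(v)\,dv=\frac1{2\pi i}\int_{(2)}\zeta_\cP(s)\Phi(s/x)e^{sy}\frac{ds}s .
\end{gather*}
Then $\tilde N(u)\le N(x)\le\tilde N(u+1/x)$. For $y\in\{u,u+1/x\}$ we move the contour to $\sigma=\frac12$. The pole gives $ax+O(1)$, where $a=G(1)e^{H(1)}>0$. By \eqref{factor} it remains to show that
\begin{gather}\label{goal}
 \int_{(1/2)}G(s)e^{H(s)}\Phi(s/x)e^{(s-1/2)y}\frac{ds}{s-1}\ll e^{-c\rho(u)} .
\end{gather}

We first omit $e^H$, and show that for some $c_1>0$
\begin{gather}\label{noH}
 \int_{(1/2)}G(s)\Phi(s/x)e^{(s-1/2)y}\frac{ds}{s-1}\ll e^{-c_1\rho(u)},\qquad(y\ge\tfrac34u).
\end{gather}
Since
\begin{gather*}
 \frac1{s-1}=\frac1s\left(1-\int_0^\infty e^{(s-1/2)v}e^{-v/2}dv\right),\qquad(\sigma=\tfrac12),
\end{gather*}
it is enough to prove \eqref{noH} with $ds/s$ in place of $ds/(s-1)$. We insert the series \eqref{G}. The term $j=j_0$ is $O(e^{-y/4})$, as we see by moving to $\sigma=\frac14$. The factor $\Phi(s/x)$ averages over shifts of $y$ of size at most $1/x$, so Lemma \ref{cancel} bounds the terms $j_0<j\le2u$ by $O(ue^{-c\rho(u/2)})$ in total. For $j>2u$ we use that
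\begin{gather*}
 \phi_jG_j=e^R\phi_j(1+Y_j)\ll|s|e^{-j}\exp(C\ell^{3/5}).
\end{gather*}
These terms contribute $O(x^{-1/2})$, and \eqref{noH} follows.

By \eqref{factor}, $H$ is the Laplace transform of a measure on $[0,\infty)$, absolutely convergent at $s=2$. The same is then true of $e^H$, say with the measure $\nu$. Let $v=c_1\rho(u)/2$ and $\chi(r)=\int_0^r\eta$. For $\sigma=\frac12$ we have
\begin{align*}
 \int_{[0,v]}e^{-sr}\chi(v-r)\,d\nu(r)&=\frac1{2\pi i}\int_{(2)}e^{H(s+w)}\Phi(w)e^{vw}\frac{dw}w\\
 &=e^{H(s)}+O\bigl(\exp(-v/20+C\ell^{3/5})\bigr),
\end{align*}
where we have moved to $\Re(w)=-\frac1{20}$ and used \eqref{H}. We substitute this for $e^H$ in \eqref{goal}. Since $\int_{[0,v]}e^{-r/2}|d\nu(r)|\ll e^{3v/2}$ and $G(s)\ll\exp(C\ell^{3/5})$, it follows from \eqref{noH} that the left side of \eqref{goal} is
\begin{gather*}
 \ll\exp\left(\tfrac32v-c_1\rho(u)\right)+\exp\bigl(-v/20+Cu^{3/5}\bigr)\ll e^{-c\rho(u)} .
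\end{gather*}
This proves \eqref{goal}. \qed

\section{Proofs of Lemmas}\label{proofs}

\subsection{Proof of Lemma \ref{sums}}

Write $R_q=A_q+B_q$, where
\begin{align*}
 A_q(s)&=\kappa_q(s)e^{-su_q}\left(\frac{e^{-s\omega_q/q}}{1-e^{-s/q}}-\frac qs\right),\\
 B_q(s)&=\sum_{n\ge0}e^{-s(u_q+(n+\omega_q)/q)}\left(e^{-s\varepsilon_q\xi_{q,n}}-\kappa_q(s)\right).
\end{align*}
Both have mean zero. We have $|\kappa_q(s)|\le\min(1,2/(|s|\varepsilon_q))$ and, trivially,
\begin{gather}\label{trivial}
 A_q\ll|\kappa_q|\,qe^{-\sigma u_q},\qquad B_q\ll\min(1,|s|\varepsilon_q)\,qe^{-\sigma u_q},\qquad(\sigma\ge\tfrac14).
\end{gather}
This proves the lemma for $\sigma\ge2$. From now on $\frac14\le\sigma\le3$. Let
\begin{gather*}
 w_q(t)=\frac1{1+\dist(t/2\pi,\,q\Z\setminus\{0\})},\qquad\text{so that}\qquad\frac1{q+1}\le w_q(t)\le1.
\end{gather*}
If $|t|\le\pi q$, the bracket in $A_q$ is $O(1)$. Otherwise we write $s/q=2\pi ir+\lambda$ with an integer $r\ne0$ and $|\Im\lambda|\le\pi$, and the bracket is $e^{-2\pi ir\omega_q}/\lambda+O(1)$. In both cases
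\begin{gather}\label{A}
 A_q=a_qe^{-2\pi ir\omega_q}+O(q^{-2\sigma}),\qquad |a_q|+|A_q|\ll q^{1-2\sigma}w_q(t),
\end{gather}
where $a_q$ and $r\neq0$ are not random. Given $\omega_q$, the terms of $B_q$ are independent with mean zero, and the sum of the squares of their suprema is
\begin{gather}\label{B}
 \ll q^{1-4\sigma}\min(1,|s|\varepsilon_q)^2 .
\end{gather}

Let $|t|\le T^2$. If $u_q<8L$ then $q\ll T^4$, and the non-zero multiple of $q$ nearest to $t/2\pi$ is $O(T^4)$. An integer of this size has $O(L/U)$ prime divisors in $\cB_U$, and $O(L/\log L)$ prime divisors in all. Summing over these integers we get
\begin{gather}\label{divisor}
 \sum_{\substack{q\in\cB_U\\ w_q\ge1/L}}w_q\ll\frac{L\log L}U,\qquad
 \sum_{\substack{q\in\cB_U\\ w_q<1/L}}w_q^2\ll\frac1U,\qquad
 \sum_{u_q<8L}w_q^2\ll\frac L{\log L}.
\end{gather}

Take a net of spacing $T^{-10}$ in the rectangle $\frac12\le\sigma\le2$, $|t|\le T^2$. At each of its points we estimate the $A_q$ with $w_q\ge1/L$ by absolute values. To the other $A_q$, and to the $B_q$, we apply Hoeffding's inequality. By \eqref{A}, \eqref{B} and \eqref{divisor}, outside an event of probability $O(1/T)$, we have at all these points, for all $U$ and all $q$ with $u_q<8L$,
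\begin{gather}\label{hoeff}
 \sum_{q\in\cB_U}A_q\ll\frac{L\log L}U,\qquad
 \sum_{q\in\cB_U}B_q\ll\begin{cases}\sqrt L,&U\le(4L)^\theta,\\1,&U>(4L)^\theta,\end{cases}\qquad
 B_q\ll\sqrt{\frac Lq}.
\end{gather}
Here we have used that $\sum_{q\in\cB_U}1/q\ll1$, and that $\varepsilon_q\le T^{-4}$ when $u_q>(4L)^\theta$. By \eqref{trivial} and Cauchy's estimate the derivatives of these functions are $O(T^6)$, so \eqref{hoeff} holds in the whole rectangle. By the Borel--Cantelli lemma it holds almost surely for all large $j$. The first two estimates of the lemma follow.

Next consider the rectangle $\frac9{20}\le\sigma\le3$, $|t|\le T^2+1$. If $u_q\ge8L$ then $q\gg T^4$ and $R_q\ll q^{-9/10}$ there. These $R_q$ are independent elements of mean zero in the Bergman space of the rectangle, and the sum of their variances is $O(T^{2-16/5})$. Hence their sum converges almost surely in this space, and its norm exceeds $T^{-1/4}$ with probability $O(T^{-7/10})$. The mean value property and the Borel--Cantelli lemma give the convergence of $R$ and the third estimate.

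Finally, for large $|t|$ choose $j$ with $T\le|t|<eT$. For $u_q\le2\sqrt L$ we have $|\kappa_q|\le T^{-1+o(1)}$, so the $A_q$ from the blocks with $U\le\sqrt L$ contribute $O(1)$ to $R$. The rest of $R$ is $O(\sqrt L\log L)$ by \eqref{hoeff} and the third estimate. \qed

\subsection{Proof of Lemma \ref{trunc}}

For $\sigma\ge\frac14$ we have $\sum_{q\in\cB_U}|R_q|\le e^{CU}$ by \eqref{trivial}. Thus $Q_{U,V}\ll e^{CV}$, and $|G_{j,V}|\le\exp(C\Lambda\log L)\le\exp(L^2)$.

Expand $e^R$ in the monomials $\prod_qR_q^{k_q}/k_q!$, and call $\sum_qk_qu_q$ the weight of a monomial. Each $G_{j,V}$ is a subsum of this expansion. The sum $G_j$ contains all monomials of weight less than $8L$, while $G_j-G_{j,V}$ contains only monomials of weight greater than $V$. For $\sigma\ge2$ we have $R_q\ll q^{-3}e^{-(\sigma-2)u_q}$. The monomials of weight at least $W$ therefore have total modulus $O(e^{-(\sigma-2)W})$. This proves \eqref{freq}.

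Let $\sigma\ge\frac12$ and $|t|\le T^2$, and put $S=\sum_{q\in\cB_U}R_q$. For bounded $w$ and $h\ge\log L$ we have $e_h(w)=e^w(1+O(|w|^2L^{-5}))$. Since $R_q\ll1$, Lemma \ref{sums} gives
\begin{gather*}
 F_U(z,s)=e^{zS}\bigl(1+O(L^{-4})\bigr),\qquad(|z|\le e).
\end{gather*}
By Cauchy's estimate on $|z|=e$,
\begin{gather*}
 e^{-S}\bigl(F_U(1,s)-Q_{U,\Lambda}(s)\bigr)\ll\exp(4|S|-\Lambda/U)\ll L^{-4},
\end{gather*}
because $S=o(\Lambda/U)$ and $\Lambda/U\ge L^{1/4}$. We multiply over $U$ and use the last estimate of Lemma \ref{sums} to obtain $|Y_j|\le L^{-2}$.

If $|t|>T^2$ then $|Y_j|\le1+\exp(L^2+|R|)\le\exp(\ell^2)$, whereas $(|s|/T)^{1/3}\ge|t|^{1/6}$. So \eqref{Yj} holds in this case too. \qed

\subsection{Proof of Lemma \ref{cancel}}

Let $L/4\le V\le\Lambda$, and put
\begin{gather*}
 \delta=V^{\theta-1}(\log L)^{-2},\qquad T'=TL^{10}.
\end{gather*}
We work on the line $\sigma=\frac12-\delta$, where $R_q\ll q^{2\delta}$. The relation $\theta(\theta+\frac12)=1$ gives
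\begin{gather}\label{deltaV}
 \delta V\log L\le L(\log L)^{\theta-1}=o(L).
\end{gather}
For $q\in\cB_U$ let $h=h_U$ and $\Gamma_q=q^{2\delta h}$. Then $\log\Gamma_q\ll\delta(L+U\log L)$, and $\delta=o(L^{\theta-1})$. Hence, for large $j$,
\begin{gather}\label{Gamma}
 \Gamma_q=T^{o(1)},\qquad\text{and}\qquad\Gamma_q\le q^{1/100}\quad\text{if}\quad u_q\ge(L/10)^\theta .
\end{gather}

Let $\mathcal T$ be the set of $(t_1,t_2,t_3,t_4)\in[-T',T']^4$ with $t_1+t_2+t_3+t_4=0$. We give it the uniform probability measure, and denote mean values over $\mathcal T$ by $\langle\,\cdot\,\rangle$. Any three of the coordinates have joint density $O(T'^{-3})$. With $s_i=\frac12-\delta+it_i$, the main step is to prove that
\begin{gather}\label{four}
 \Bigl\langle\Bigl|\E\prod_{i=1}^4G_{j,V}(s_i)\Bigr|\Bigr\rangle\le L^C .
\end{gather}

\medskip\noindent\emph{Exceptional sets.}
Let $\sigma=\frac12-\delta$, $|t|\le T'$, $q\in\cB_U$ and $|z|=e^{-2\delta U}$. Then $zR_q$ is bounded and has mean zero. By \eqref{A} and \eqref{B},
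\begin{gather*}
 \E|e_h(zR_q)|^4\le1+C\,\E|zR_q|^2\le1+C(w_q(t)^2+1/q).
\end{gather*}
By Cauchy's formula on this circle and Minkowski's inequality,
\begin{gather*}
 \E|Q_{U,V}(s)|^4\le(V+1)^4e^{8\delta V}\prod_{q\in\cB_U}\bigl(1+C(w_q(t)^2+1/q)\bigr).
\end{gather*}
The blocks are independent, so \eqref{divisor} and \eqref{deltaV} give $\E|G_{j,V}(s)|^4\le T^{o(1)}$. By H\"older's inequality we may thus discard from \eqref{four} any subset of $\mathcal T$ of measure $O(T^{-1/20})$.

Since $h\le2L$, and a form $\sum k_it_i$ vanishes on $\mathcal T$ only if the $k_i$ are equal, we may in particular assume that
\begin{gather}\label{generic}
 |k_1t_1+\dots+k_4t_4|\ge T^{1/2}
\end{gather}
for all integers $0\le k_i\le2L$ which are not all equal. This includes $|t_i|\ge T^{1/2}$.

We now use Cauchy's formula on $|z|=2$. It expresses $Q_{U,V}(s)$ as the integral of $F_U(z,s)$ against a measure of total variation at most $2$. By independence,
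\begin{gather}\label{local}
 \Bigl|\E\prod_{i=1}^4G_{j,V}(s_i)\Bigr|\le L^C\prod_{u_q<8L}J_q,\qquad
 J_q=\max_{|z_i|=2}\Bigl|\E\prod_{i=1}^4e_h\bigl(z_iR_q(s_i)\bigr)\Bigr| .
\end{gather}

\medskip\noindent\emph{The factors with $q>T^{1/10}$.}
Here $B_q(s_i)\ll1/q$ by \eqref{trivial}, so \eqref{A} holds with $R_q$ in place of $A_q$. Let $X_i=e_h(z_iR_q(s_i))-1$. Then $X_i\ll\Gamma_qw_q(t_i)$. We have $\E R_q=0$, and since $r\ne0$ in \eqref{A},
\begin{gather*}
 \E R_q(s_i)^k\ll(Cq^{2\delta})^k\,w_q(t_i)/q,\qquad(k\ge2).
\end{gather*}
Thus $\E X_i\ll\Gamma_qw_q(t_i)/q$. We expand $\prod_i(1+X_i)$ and use \eqref{Gamma} and $1/q\ll w_q$ to get
\begin{gather*}
 J_q\le1+Cq^{1/25}\sum_{i\ne l}w_q(t_i)w_q(t_l).
\end{gather*}
The mean value of $w_q$ on $[-T',T']$ is $O(q^{-1}\log q)$, also when $q>T'$. Therefore
\begin{gather*}
 \Bigl\langle\sum_{q>T^{1/10}}q^{1/25}\sum_{i\ne l}w_q(t_i)w_q(t_l)\Bigr\rangle\ll T^{-1/20}.
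\end{gather*}
After discarding the set where this sum exceeds $1$, the product of these $J_q$ is $O(1)$.

\medskip\noindent\emph{The factors with $q\le T^{1/10}$.}
Since $|t_i|\ge T^{1/2}$ we have
\begin{gather*}
 R_q(s_i)=e^{-s_i\omega_q/q}S_q(s_i)+O(q^{2\delta}T^{-1/2}),\qquad
 S_q(s)=\sum_{n\ge0}e^{-s(u_q+n/q+\varepsilon_q\xi_{q,n})}.
\end{gather*}
Here $S_q(s_i)\ll q^{2\delta}$, and $S_q$ is independent of $\omega_q$. By \eqref{Gamma}, dropping the error terms changes $J_q$ by at most $T^{-1/2+o(1)}$. We then expand the four polynomials $e_h$ and average over $\omega_q$. If the exponents $k_i$ are not all equal, \eqref{generic} gives
\begin{gather*}
 \bigl|\E e^{-\omega_q(k_1s_1+\dots+k_4s_4)/q}\bigr|\le2qT^{-1/2}\le2T^{-2/5}.
\end{gather*}
Another use of \eqref{Gamma} shows that
\begin{gather*}
 J_q\le1+T^{-1/3}+\sum_{k=1}^h\frac{16^k}{k!^4}\,\E\prod_{i=1}^4|S_q(s_i)|^k .
\end{gather*}
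The mean of $S_q(s_i)$ is a geometric series, of size $O(q^{2\delta}|\kappa_q(s_i)|w_q(t_i))$. By Hoeffding's inequality, as in \eqref{B}, its deviation from the mean has $L^{4k}$-norm $O(\sqrt k\,q^{2\delta-1/2})$. By H\"older's inequality the last sum is therefore at most
\begin{gather}\label{diag}
 \sum_{k=1}^h\frac{(Cq^{8\delta}\Pi_q)^k}{k!},\qquad\text{where}\qquad
 \Pi_q=\prod_{i=1}^4\bigl(|\kappa_q(s_i)|w_q(t_i)+q^{-1/2}\bigr).
\end{gather}
If $u_q<(L/10)^\theta$ then $\varepsilon_q\ge T^{-1/10}$ and $|\kappa_q(s_i)|\le2T^{-2/5}$. Then $\Pi_q\ll q^{-2}$, and the sum in \eqref{diag} is $O(q^{-3/2})$. Otherwise the sum is $O(\Gamma_q^4\Pi_q)=O(q^{1/25}\Pi_q)$ by \eqref{Gamma}. In both cases $J_q\le(1+T^{-1/3})(1+\Delta_q)$, where
\begin{gather*}
 \Delta_q=Cq^{1/25}\prod_{i=1}^3\left(\frac1{1+\dist(t_i/2\pi,\,q\Z)}+q^{-1/2}\right).
\end{gather*}
The product of the factors $1+T^{-1/3}$ is bounded.

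For squarefree $n$ with all prime factors at most $T^{1/10}$, put $\Delta_n=\prod_{q\mid n}\Delta_q$. This function has period $2\pi n$ in each of $t_1,t_2,t_3$. We fix the fractional parts of the $t_i/2\pi$ and apply the Chinese remainder theorem to their integer parts. This gives
\begin{gather*}
 \langle\Delta_n\rangle\ll\prod_{q\mid n}Cq^{1/25-3/2}\ll n^{-7/5},\qquad(n\le T^{1/2}).
\end{gather*}
Let $\Sigma_0$ and $\Sigma_1$ be the sums of $\Delta_n$ over $n\le T^{1/4}$ and $T^{1/4}<n\le T^{1/2}$ respectively. Then $\langle\Sigma_0\rangle\ll1$ and $\langle\Sigma_1\rangle\ll T^{-1/10}$, so we may discard the set where $\Sigma_1>\frac12$. Each of our integers $n$ is the product of one factor which is at most $T^{1/4}$ and some factors in $(T^{1/4},T^{1/2}]$. On the remaining set we thus have
\begin{gather*}
 \prod_{q\le T^{1/10}}(1+\Delta_q)=\sum_n\Delta_n\le\Sigma_0\sum_{r\ge0}\Sigma_1^r\le2\Sigma_0 .
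\end{gather*}
In view of \eqref{local}, this proves \eqref{four}.

\medskip\noindent\emph{Conclusion.}
With $s=\frac12-\delta+it$, let $g(t)=\phi_j(s)G_{j,V}(s)/s$ for $|t|\le T'$ and $g(t)=0$ otherwise. Then $\overline{g(t)}=g(-t)$. The Cauchy--Schwarz inequality for $g*g$ gives
\begin{gather*}
 \sup_u\Bigl|\int g(t)e^{itu}dt\Bigr|^4\le4T'\|g*g\|_2^2=4T'\int_{\mathcal T}g(t_1)g(t_2)g(t_3)g(t_4)\,dt_1dt_2dt_3 .
\end{gather*}
Since $\phi_j(s)/s\ll1/T$, the expectation of the right side is at most $L^C$ by \eqref{four}. By \eqref{phi} and Lemma \ref{trunc}, the integral of $|\phi_jG_{j,V}/s|$ over $|t|>T'$ is $O(\exp(L^2-cL^5))$.

We restrict $V$ to the $O(\log L)$ numbers $2^{-k}\Lambda$ in $[L/4,\Lambda]$. Markov's inequality, the Borel--Cantelli lemma and a shift of the contour to $\sigma=\frac12-\delta$ show that almost surely, for all large $j$, all these $V$ and all real $u$,
\begin{gather}\label{last}
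 \left|\int_{(1/2)}\phi_j(s)G_{j,V}(s)e^{(s-1/2)u}\frac{ds}s\right|\le L^Ce^{-\delta u}.
\end{gather}

Let $u\ge L/4$. If $u>\Lambda$ we take $V=\Lambda$, so that $G_{j,V}=G_j$. Otherwise we take the least admissible $V\ge u$. The integral in \eqref{last} is then unchanged when $G_{j,V}$ is replaced by $G_j$, as we see from \eqref{freq} by moving the contour to the right. In both cases $V\le2u$ and $L\le4u$, so $\delta u\gg\rho(u)$, and the factor $L^C$ is absorbed by decreasing $c$. \qed

\section{Final discussion}

We end with three comments on the construction. They are explanatory, and nothing above depends on them.
\begin{enumerate}
\item For independently chosen primes, Hoeffding's inequality gives the bound $\sqrt L$ in every block, and one would have to take $\Lambda$ of size about $L^{3/2}$. The argument would then stop at the exponent $\frac23$. It is the divisor bound \eqref{divisor} that takes us past this value.
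\item The perturbations $\varepsilon_q\xi_{q,n}$ are needed because many products of terms from an exact geometric progression coincide, which produces large jumps in $N(x)$. Perturbations of size $\exp(-u_q^{1/\vartheta})$ limit these clusters to about $\sqrt x\exp(-c(\log x)^\vartheta)$. The price is that the blocks with $U\le L^\vartheta$ behave as if their primes were independent, which limits the exponent to $1/(\vartheta+\frac12)$. The two exponents agree for $\vartheta=\theta$.
\item A power saving by this method would need $\Lambda=O(L)$, together with clusters of size $O(x^\beta)$ for some $\beta<\frac12$. We do not know how to achieve this without assuming the Riemann hypothesis.
\end{enumerate}

\end{document}
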